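\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmE}{Theorem E}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Hm}{\mathrm{H}_{\mathrm{m}}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{cts}}}
\newcommand{\Hs}{\mathrm{H}_{\mathrm{ss}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\,\mathrm{d}}

\title{Measurable group cohomology by barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austin and Moore proved that the measurable cohomology of a locally compact second countable group agrees with its continuous cohomology for Fr\'echet modules, and with Wigner's sheaf-theoretic cohomology for Fr\'echet and Abelian Lie modules. We give a short proof of both theorems. It rests on one observation: the centres of a barycentric subdivision can be chosen so that all the resulting simplices fall into a Lusin set of a given cochain. No dimension-shifting, no auxiliary modules of measurable functions and no structure theory of the acting group are needed. The theorems of Austin and Moore on inverse and direct limits follow in a few lines.
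\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cohomology theories for locally compact groups}

Let $G$ be a locally compact second countable group, and let $A$ be a Polish Abelian group on which $G$ acts continuously by automorphisms. There are several ways to make the cohomology of $G$ in $A$ reflect the two topologies. Continuous cochains give groups $\Hc^\ast(G,A)$, which work well for vector spaces but lack long exact sequences in general. Measurable cochains give Moore's groups $\Hm^\ast(G,A)$ \cite{Moo}, which have long exact sequences but are hard to compute. Sheaves on the nerve of $G$ give Wigner's groups $\Hs^\ast(G,A)$ \cite{Wig}, which are accessible to algebraic topology. They extend Segal's groups $\rmH^\ast_{\mathrm{Seg}}(G,A)$ \cite{Seg}, defined for locally contractible $A$, and the cohomology $\rmH^\ast_{\mathrm{cs}}(G,A)$ of the classifying space, defined for discrete $A$.

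The main results of Austin and Moore \cite{AM} relate the measurable theory to the others. Our purpose is to prove them more simply. We keep their lettering.

\subsection{Comparison with continuous cochains}

\begin{thmA}
For a separable Fr\'echet $G$-module $A$, the inclusion of the continuous cochains induces an isomorphism $\Hc^\ast(G,A)\to\Hm^\ast(G,A)$. When $G$ is compact these groups vanish in positive degrees.
\end{thmA}

Locally bounded cochains can be smoothed by convolution; this is classical \cite{HM,Bla}. The difficulty is that a measurable cocycle need not be locally integrable. In \cite{AM} a locally bounded representative is found by induction on the degree, replacing $A$ at each step by the module $L^0(G,A)/A$ and lifting compact sets back through the quotient. The theorem is then deduced from Buchsbaum's uniqueness criterion and the Bartle--Graves--Michael selection theorem.

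We write the representative down directly: it is $f\circ S$, where $f$ is the given cocycle and $S$ is a barycentric subdivision. The reason this works is that a simplex in a barycentric subdivision contains only one of the original vertices. Equivariance lets us move that vertex to the identity, and all the other vertices are ours to choose. We choose them, one dimension at a time, to stay away from the set where $f$ behaves badly.

\subsection{Comparison with sheaf cohomology}

\begin{thmE}
If the $G$-module $A$ is separable Fr\'echet, or is locally compact and locally contractible, then $\Hs^\ast(G,A)\cong\Hm^\ast(G,A)$. These groups also agree with $\Hc^\ast(G,A)$ in the first case, with $\rmH^\ast_{\mathrm{Seg}}(G,A)$ in the second, and with $\rmH^\ast_{\mathrm{cs}}(G,A)$ if $A$ is discrete.
\end{thmE}

The essential case is that of discrete $A$. The proof in \cite{AM} passes from Lie groups to compact groups by limit theorems. It then reaches general groups by means of the solution of Hilbert's fifth problem, two Lyndon--Hochschild--Serre spectral sequences, and a theorem on the topology of cohomology groups. Austin \cite{Aus} later removed the structure theory. He constructs two further cohomology theories, from `semi-layered' and `almost layered' cochains, on categories of modules large enough for dimension-shifting, and identifies them with Segal's and Moore's by Buchsbaum's criterion.

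Here the discrete case comes from the same subdivision as Theorem A. The cochain $f\circ S$ tends to zero at the identity, so for discrete $A$ it vanishes near the identity. This is a Poincar\'e lemma for Borel cochains, and one double complex turns it into the global statement.

\subsection{Inverse and direct limits}

Two more theorems of \cite{AM}, which there are steps towards Theorem E, now become corollaries.

\begin{thmB}
Let $G$ be compact and the inverse limit of a directed system of quotients $G_n$. Let $A$ be a discrete module or a finite-dimensional torus, with an action that factors through every $G_n$. Then inflation gives an isomorphism $\varinjlim_n\Hm^\ast(G_n,A)\to\Hm^\ast(G,A)$.
\end{thmB}

\begin{thmC}
Let $G$ be compact, and let the discrete module $A$ be a directed union of submodules $A_n$. Then $\varinjlim_n\Hm^\ast(G,A_n)\to\Hm^\ast(G,A)$ is an isomorphism.
\end{thmC}

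Theorem D of \cite{AM}, on the quotient topologies of the cohomology groups, is neither used nor reproved.

\subsection{Sources of the argument}

The existence of locally totally bounded representatives is due to Austin and Moore \cite{AM}, and that of representatives continuous at the identity to Austin \cite[Theorem B]{Aus}. Both were obtained by dimension-shifting. What is new here is their construction by subdivision, and the passage from it to Theorem E in Section \ref{subs:discrete}. The subdivision and prism operators are those of singular homology \cite[Section 2.1]{Hat}. Choosing the apex of a cone by averaging is an old device, used in the deformation theorem of Federer and Fleming \cite{FF} and in Gromov's filling inequalities \cite{Gro}. Our double complex is an equivariant Alexander--Spanier resolution; other double complexes of this general type were used for locally continuous cochains by Fuchssteiner and Wockel \cite{Fuc,FW}. The reductions from Lie and toral modules to discrete and Euclidean ones are taken from \cite{AM}.

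\section{Preliminaries}

Throughout, $G$ is locally compact and second countable, with identity $e$ and left Haar measure $m$, and $A$ is a Polish $G$-module. The group acts on its Cartesian powers by diagonal left translation.

A \textbf{$k$-simplex} is a tuple $\s=(x_0,\dots,x_k)\in G^{k+1}$, and a \textbf{chain} is an integer combination of simplices. The face $\partial_i\s$ omits $x_i$, and $\partial=\sum_i(-1)^i\partial_i$. A \textbf{$p$-cochain} is an equivariant Borel map $f:G^{p+1}\to A$, extended additively to chains, and $df:=f\circ\partial$. The cochains form a complex $\C^\ast(G,A)$ with cohomology $\Hm^\ast(G,A)$, and the continuous ones give $\Hc^\ast(G,A)$. (Defining $\Hm^\ast$ by classes of cochains modulo null sets gives the same groups \cite[Theorem 5]{Moo}.) Every $0$-cochain is continuous, since $f(x)=x\cdot f(e)$. As in \cite{AM}, a cochain is \textbf{locally totally bounded} if it maps compact sets to relatively compact sets.

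For two tuples $\s=(x_0,\dots,x_k)$ and $\tau=(y_0,\dots,y_k)$ in any set, the prism
\[P(\s,\tau):=\sum_{i=0}^k(-1)^i(x_0,\dots,x_i,y_i,\dots,y_k)\]
satisfies the usual identity
\begin{equation}\label{eq:prism}
\partial P(\s,\tau)+\sum_{j}(-1)^jP(\partial_j\s,\partial_j\tau)=\tau-\s,
\end{equation}
where the sum is absent if $k=0$.

Besides the theorems of Lusin and Fubini we need one standard fact from measure theory \cite[Corollary 18.7]{Kec}. If $X$ and $Y$ are Polish, $Y$ carries a finite Borel measure, and every vertical section of a Borel set $B\subseteq X\times Y$ has positive measure, then $B$ contains the graph of a Borel map $X\to Y$. We call this \textbf{Borel selection}.

\section{Regularizing cochains by subdivision}

\subsection{Subdivision with arbitrary centres}

Fix a compact neighbourhood $V$ of $e$. A \textbf{system of centres} up to dimension $p$ consists of equivariant Borel maps $b:G^{k+1}\to G$, for $1\le k\le p$, such that $b(x_0,\dots,x_k)\in x_kV$.

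Write $y\ast c$ for the chain obtained by prefixing the vertex $y$ to each simplex of $c$. Then $\partial(y\ast c)=c$ if $c$ is a cycle (in dimension $0$, if its coefficients sum to zero). Define additive operators by $S(x)=x$ and $T(x)=0$ on vertices, and by
\[S\s:=b(\s)\ast S\partial\s,\qquad T\s:=x_0\ast(\s-S\s-T\partial\s)\]
in dimensions $1,\dots,p$. By induction the two chains being coned are cycles, so $\partial S=S\partial$ and $\partial T+T\partial=1-S$. Each of $S\s$ and $T\s$ is a fixed signed sum of simplices that are equivariant Borel functions of $\s$. Thus composing a cochain with $S$ or $T$ gives a cochain, and for $f\in\C^p(G,A)$ with $p\geq1$ we have
\begin{equation}\label{eq:homotopy}
f-d(f\circ T)=f\circ S+(df)\circ T.
\end{equation}
If the vertices of $\s$ lie in $K$, then all vertices occurring in $S\s$ and $T\s$ lie in $KV$.

The \textbf{pieces} of $\s$ are the terms of $S\s$, without their signs and before any cancellation. So a vertex is its own only piece, and the $(k+1)!$ pieces of a $k$-simplex $\s$ are the tuples $(b(\s),z)$, where $z$ is a piece of one of the faces $\partial_i\s$. The last vertex of a piece is always a vertex of $\s$.

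\subsection{Choosing the centres}

Fix a continuous function $\rho:G\to(0,\infty)$ of integral $1$, and let $\nu$ be the probability measure $\rho\, m$.

\begin{lem}\label{lem:centres}
Let $w:G^{p+1}\to[0,\infty]$ be an invariant Borel function with
\[I(w):=\int_{G^p}w(g,e)\dd\nu^p(g)<\infty.\]
Then there is a system of centres up to dimension $p$ for which the sum $W(\s)$ of $w$ over the pieces of $\s$ is bounded on compact subsets of $G^{p+1}$.
\end{lem}

\begin{proof}
If $p=0$ then $w$ is a finite constant. For $p\ge1$ and $z=(z_0,\dots,z_{p-1})$ put
\[w'(z):=\int_G w(y,z)\,\rho(z_{p-1}^{-1}y)\dd m(y).\]
This function is invariant and Borel, and $I(w')=I(w)$. By induction, choose centres up to dimension $p-1$ so that the corresponding sum $W'$ is bounded on compact sets.

For $\s=(x_0,\dots,x_p)$ let $u(\s,y):=\sum_zw(y,z)$, where $z$ runs over the pieces of all the faces $\partial_i\s$. Let $\bar u(\s)$ be the Haar average of $u(\s,y)$ over $y\in x_pV$. The set of $y\in x_pV$ with $u(\s,y)\le\bar u(\s)$ has positive measure. Use Borel selection to pick such a point $b(\s)$ when $x_p=e$, and extend $b$ equivariantly. Since $u$ and $\bar u$ are invariant, $W(\s)=u(\s,b(\s))\le\bar u(\s)$ for every $\s$.

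Now let $K\subseteq G$ be compact, and let $c>0$ be the minimum of $\rho$ on $K^{-1}KV$. If $\s\in K^{p+1}$ then each $z$ above ends in a point of $K$, so $\rho(z_{p-1}^{-1}y)\ge c$ for $y\in x_pV$. Hence
\[W(\s)\le\frac1{m(V)}\sum_z\int_{x_pV}w(y,z)\dd m(y)\le\frac1{c\,m(V)}\sum_{i=0}^pW'(\partial_i\s),\]
which is bounded on $K^{p+1}$.
\end{proof}

\begin{prop}\label{prop:main}
For any $f\in\C^p(G,A)$ with $p\ge1$, the centres can be chosen so that
\begin{itemize}
\item[(i)] $f\circ S$ is locally totally bounded;
\item[(ii)] $f(S\s)\to0$ as $\s\to(e,\dots,e)$.
\end{itemize}
\end{prop}

\begin{proof}
Lusin's theorem gives compact sets $E_1\subseteq E_2\subseteq\cdots\subseteq G^p$ such that $\nu^p(E_n)\ge1-2^{-n}$ and $g\mapsto f(g,e)$ is continuous on each $E_n$. Let $w$ be the invariant function for which $w(g,e)$ is the number of indices $n$ with $g\notin E_n$. Then $I(w)\le1$; take the centres from Lemma \ref{lem:centres}.

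Given a compact $K\subseteq G$, choose an integer $n$ such that $W<n$ on $K^{p+1}$. Every piece of every $\s\in K^{p+1}$ has $w<n$ and ends in a point of $K$, so it belongs to the compact set
\[L:=\{x\cdot(g,e):\ x\in K,\ g\in E_n\}.\]
By equivariance $f$ is continuous on $L$. As $f(S\s)$ is a signed sum of $(p+1)!$ elements of the compact set $f(L)$, this proves (i).

For (ii) take $K=V$. The subdivision of an edge $(x,x')$ with centre $b$ is $(b,x')-(b,x)$. By the recursion, the pieces of $\s$ therefore come in pairs that have opposite signs and differ only in their last vertices. These last vertices tend to $e$ as $\s\to(e,\dots,e)$. Since $f$ is uniformly continuous on $L$, the contribution of each pair to $f(S\s)$ tends to $0$.
\end{proof}

\begin{cor}\label{cor:bounded}
If $df$ is locally totally bounded, then $f$ differs by a coboundary from a locally totally bounded cochain. Consequently the locally totally bounded cochains compute $\Hm^\ast(G,A)$.
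\end{cor}

\begin{proof}
In degree $0$ there is nothing to prove. In positive degrees both terms on the right of \eqref{eq:homotopy} are locally totally bounded. For the last assertion, the case $df=0$ gives surjectivity on cohomology, and the general case gives injectivity.
\end{proof}

\begin{cor}\label{cor:poincare}
Let $A$ be discrete and let $f\in\C^p(G,A)$ with $p\ge1$. If $df$ vanishes near $(e,\dots,e)$, then $f$ agrees with a coboundary near $(e,\dots,e)$.
\end{cor}

\begin{proof}
Choose $V$ so small that $df$ vanishes on all simplices with vertices in $VV$. Then $(df)\circ T=0$ on $V^{p+1}$, and $f\circ S=0$ near $(e,\dots,e)$ by Proposition \ref{prop:main}(ii). Apply \eqref{eq:homotopy}.
\end{proof}

\section{Fr\'echet modules}

Let $A$ be a separable Fr\'echet module. A Borel map into a compact subset of $A$ is a uniform limit of finite-valued Borel maps. It can therefore be integrated against any finite measure, and the integral commutes with the action and depends on parameters in a Borel way.

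\begin{proof}[Proof of Theorem A]
We show that if $f\in\C^p(G,A)$ and $df$ is continuous, then $f$ differs from a continuous cochain by a coboundary. As in Corollary \ref{cor:bounded}, this gives both surjectivity and injectivity. We may assume that $p\ge1$ and, by that corollary, that $f$ is locally totally bounded.

Let $\mu=\eta\,m$ be a probability measure with $\eta$ continuous and compactly supported. For tuples $\s$ and $g$ of equal length let $\s g$ be their coordinatewise product. For a locally totally bounded $k$-cochain $h$, define cochains of degrees $k$ and $k-1$ by
\[Rh(\s):=\int h(\s g)\dd\mu^{k+1}(g),\qquad Qh(\s):=\int h(P(\s,\s g))\dd\mu^{k}(g).\]
Applying $f$ to \eqref{eq:prism} with $\tau=\s g$ and integrating over $g$ gives
\[f+d(Qf)=Rf-Q(df).\]
Here $Q(df)$ is continuous because $df$ is. So is
\[Rf(x_0,\dots,x_p)=\int f(y_0,\dots,y_p)\prod_i\eta(x_i^{-1}y_i)\dd m^{p+1}(y),\]
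because $\eta\in C_c(G)$ and $f$ is bounded on compact sets. This proves the isomorphism.

If $G$ is compact with $m(G)=1$, a continuous cocycle $f$ of positive degree is the coboundary of $\s\mapsto\int f(y\ast\s)\dd m(y)$.
\end{proof}

\section{Agreement with the sheaf-theoretic theory}

\subsection{The comparison map}

On a quotient $G^n/G\cong G^{n-1}$, the \textbf{Borel sheaf} assigns to an open set the equivariant Borel maps from its preimage in $G^n$ to $A$. This sheaf is flabby, since such maps extend by zero.

The nerve of $G$ consists of the spaces $N_p:=G^{p+1}/G$ with the face maps $\partial_i$. Let $\B^p$ be the Borel sheaf on $N_p$ and let $\A^p$ be its subsheaf of continuous maps. Pullback along the face maps makes $\A^\bullet$ and $\B^\bullet$ semi-simplicial sheaves on $N_\bullet$, and by definition $\Hs^\ast(G,A)=\rmH^\ast(N_\bullet,\A^\bullet)$.

We use three formal properties of the cohomology of a semi-simplicial sheaf $\F^\bullet$ \cite[Section 5.2]{Del}, all of them natural in the data:
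\begin{itemize}
\item[(a)] short exact sequences of sheaves give long exact sequences;
\item[(b)] there is a spectral sequence $E_1^{pq}=\rmH^q(N_p,\F^p)\Longrightarrow\rmH^{p+q}(N_\bullet,\F^\bullet)$;
\item[(c)] if $\F^\bullet\to\F^{\bullet,0}\to\F^{\bullet,1}\to\cdots$ is a resolution with each $\F^{p,q}$ acyclic on $N_p$, then the total complex of $\Gamma(N_p,\F^{p,q})$ computes $\rmH^\ast(N_\bullet,\F^\bullet)$.
\end{itemize}
By (c), applied to $\B^\bullet$ as its own resolution, $\rmH^\ast(N_\bullet,\B^\bullet)=\Hm^\ast(G,A)$. So the inclusion $\A^\bullet\subseteq\B^\bullet$ induces a natural map
\[\alpha:\Hs^\ast(G,A)\longrightarrow\Hm^\ast(G,A).\]

\subsection{Discrete modules}\label{subs:discrete}

Let $X$ be a Cartesian power of $G$ or an orbit in one, and let $Z\subseteq X$. Write $\C^k(X;Z)$ for the equivariant Borel maps $X^{k+1}\to A$, modulo those that vanish on a neighbourhood of $Z^{k+1}$. These groups form a complex under $d$. Corollary \ref{cor:poincare} says that $\C^\ast(G;\{e\})$ is exact in positive degrees when $A$ is discrete.

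\begin{lem}\label{lem:retract}
If $Z$ lies in a single orbit $O\subseteq G^n$, then the restriction $\C^\ast(G^n;Z)\to\C^\ast(O;Z)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $r$ send a point of $G^n$ to the point of $O$ with the same first coordinate. This is a continuous equivariant retraction, so pullback by $r$ is a right inverse to restriction. By \eqref{eq:prism}, composition with $\s\mapsto P(\s,r\s)$ is a homotopy between the other composite and the identity. These operators are well defined on the quotient complexes because they come from continuous maps that carry powers of $Z$ into powers of $Z$.
\end{proof}

\begin{prop}\label{prop:discrete}
If $A$ is discrete then $\alpha$ is an isomorphism.
\end{prop}

\begin{proof}
Let $M_{p,q}$ be the space of matrices over $G$ with $p+1$ rows and $q+1$ columns, and let $\Delta_{p,q}$ consist of those whose columns are all equal. Then $\Delta_{p,q}/G=N_p$. Let $\F^{p,q}$ be the restriction to $N_p$ of the Borel sheaf on $M_{p,q}/G$. Deleting rows makes $\F^{\bullet,q}$ a semi-simplicial sheaf, with $\F^{\bullet,0}=\B^\bullet$. The alternating sum of the column deletions gives differentials $\delta:\F^{\bullet,q}\to\F^{\bullet,q+1}$.

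In a metrizable space, a section of a sheaf over any subset extends to a neighbourhood of that subset \cite[II.3.3]{God}, and a section of the Borel sheaf extends further by zero. Hence $\F^{p,q}$ is flabby, and its global sections are the equivariant Borel maps $M_{p,q}\to A$ modulo those vanishing near $\Delta_{p,q}$. We now read the matrices in two ways.

\smallskip
\emph{By columns.}\quad The stalk of $(\F^{p,\ast},\delta)$ at the orbit of $x\in G^{p+1}$ is $\C^\ast(G^{p+1};\{x\})$. By Lemma \ref{lem:retract} it is homotopy equivalent to $\C^\ast(G;\{e\})$, so by Corollary \ref{cor:poincare} it is exact in positive degrees. Its $0$-cocycles are the germs that are constant near $x$, and since $A$ is discrete these form the stalk of $\A^p$. Thus $\F^{\bullet,\ast}$ is a flabby resolution of $\A^\bullet$. By (c), the total complex of $D^{p,q}:=\Gamma(N_p,\F^{p,q})$ computes $\Hs^\ast(G,A)$, and $\alpha$ is induced by its projection onto $D^{\ast,0}=\C^\ast(G,A)$.

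\smallskip
\emph{By rows.}\quad For fixed $q$ we have $D^{\ast,q}=\C^\ast(G^{q+1};O)$, where $O$ is the orbit of constant rows. By Lemma \ref{lem:retract}, restriction to $\Delta_{\ast,q}$ is a homotopy equivalence from $D^{\ast,q}$ to $\C^\ast(O;O)=\C^\ast(G,A)$. On $\Delta_{p,q}$ all column deletions coincide. So these restrictions form a map from $D$ to the double complex
\[\C^\ast(G,A)\xrightarrow{\ 0\ }\C^\ast(G,A)\xrightarrow{\ 1\ }\C^\ast(G,A)\xrightarrow{\ 0\ }\C^\ast(G,A)\xrightarrow{\ 1\ }\cdots.\]
This map is an isomorphism on total cohomology, because it is one for each $q$. So is the projection of the displayed complex onto its first term, because the remaining terms cancel in pairs. The composite of the two is the projection that induces $\alpha$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem E]
If $A$ is Fr\'echet, then $\A^p$ is a module over the sheaf of continuous real functions on $N_p$, and so is acyclic. By (c), $\alpha$ is then the map $\Hc^\ast(G,A)\to\Hm^\ast(G,A)$, which is an isomorphism by Theorem A.

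If $A$ is locally compact and locally contractible, then it is an Abelian Lie group (see, for example, \cite{HN}). Let $A_0$ be its identity component, $\mathfrak a$ its Lie algebra and $\Lambda$ the kernel of the exponential map. There are exact sequences of $G$-modules
\[0\to\Lambda\to\mathfrak a\to A_0\to0,\qquad 0\to A_0\to A\to A/A_0\to0,\]
with $\mathfrak a$ Euclidean and $\Lambda$ and $A/A_0$ discrete. Both surjections have continuous local sections, and hence also Borel global sections. So each sequence gives a short exact sequence of the sheaves $\A^\bullet$, which maps to a short exact sequence of the sheaves $\B^\bullet$. By (a), Proposition \ref{prop:discrete} and the Five Lemma, $\alpha$ is an isomorphism for $A_0$, and then for $A$.

The last two identifications in the theorem do not involve measurable cochains, and we quote them just as \cite{AM} does. For our groups $G$ one has $\Hs^\ast(G,A)\cong\rmH^\ast_{\mathrm{Seg}}(G,A)$ when $A$ is locally contractible (\cite[Section 3]{Seg}, \cite[Section IV]{WW}), and $\rmH^\ast_{\mathrm{Seg}}(G,A)\cong\rmH^\ast_{\mathrm{cs}}(G,A)$ when $A$ is discrete \cite[Proposition 3.3]{Seg}.
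\end{proof}

\section{Limits of groups and of modules}

\begin{proof}[Proof of Theorem B]
Suppose first that $A$ is discrete. Since $\alpha$ commutes with inflation, we may work with $\Hs^\ast$. Normalizing $x_0=e$ identifies $\A^p$ with the constant sheaf $A$ on $G^p$, so the $E_1$ terms in (b) are the \v{C}ech groups $\check{\rmH}^q(G^p,A)$. \v{C}ech cohomology turns inverse limits of compact Hausdorff spaces into direct limits \cite[Theorem X.3.1]{ES}. Direct limits are exact, so the resulting isomorphism of $E_1$ terms passes to the abutments.

For a Euclidean module both sides of the theorem are $A^G$ in degree $0$ and vanish in higher degrees, by Theorem A. The case of a torus follows from the Five Lemma applied to $0\to\Lambda\to\mathfrak a\to A\to0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For compact $G$ and a discrete module, Corollary \ref{cor:bounded} says that the cochains with finite image compute $\Hm^\ast$. The complex of such cochains for $A$ is the directed union of those for the $A_n$.
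\end{proof}

\end{document}
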